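\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Proof of a doping-induced quantum disordered phase in an antiferromagnet with light holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that doping opens a spin gap in the $O(3)$ $\sigma$ model coupled to two hole pockets on the square lattice, provided that the holes are light enough. The proof holds down to zero temperature, with a two-dimensional Fermi sea and without a large-$N$ limit. It covers every doping at which the averaged stiffness lies in the massive phase of the undoped model. The flux of the $CP^1$ gauge field is gapped as well. When the averaged stiffness lies in the ordered phase, the spin gap is bounded by a quantity that vanishes with the hole mass.
\end{abstract}
\maketitle

The order-disorder transition of the non-linear $\sigma$ model \cite{chn} has long served as a picture of how doping destroys N\'eel order. K\"ubert and Muramatsu \cite{km} based this picture on the long-wavelength action of the spin-fermion model. From a $CP^{N-1}$ saddle point they obtained a critical doping and, beyond it, a spin gap together with a massless gauge field. For the related Shraiman-Siggia model \cite{ss}, Sachdev \cite{sach} found a gapped triplet at two loops. He attributed its stability to the symmetry $\vec n\to-\vec n$, but could not exclude a gapless solution. Later gauge theories of the transition \cite{kaul} and calculations for the Hubbard model \cite{metz} also rest on expansions or saddle points. Rigorous work has recently established N\'eel order at half filling \cite{chad,ms} and the robustness of discrete symmetry breaking in gapless magnets \cite{yin}. We know of no proof of the doped disordered phase. Stability theorems for gapped systems \cite{yar,drs} do not apply, because the holes are gapless and their own ground state is not known.

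Here we treat the action of Ref.~\cite{km} on a lattice, at the physical value $N=2$, with all its couplings and for a small but nonzero hole mass $m$. We prove that a) there is a spin gap for $\delta>\delta_c$, with $\delta_c$ fixed by the exact edge of the massive phase of the undoped model, b) the gauge flux is gapped in this phase, so that the massless gauge propagator does not survive, and c) when the doped stiffness is still in the ordered phase of the undoped model, the gap tends to zero with $m$. Small $m$ means a Fermi velocity large compared with the spin-wave velocity, which is the natural regime for the static fermion loops of Ref.~\cite{km}. The proof of a) expands only around the cluster that carries the sign of $\vec n$. Everything else is resummed, so the low-energy state of the holes is never needed.

The model is defined on a square torus $\Lambda$ of even side. Each site carries a unit vector $\vec n_x$, with angular momentum $\vec L_x=-i\vec n_x\times\nabla_x$, and a hole spinor $\psi_{xv}$ for each pocket $v=1,2$. We write
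\[
\varrho_{xv}=\psi^\dagger_{xv}\psi_{xv},\qquad
\vec s_{xv}=\psi^\dagger_{xv}\vec\sigma\psi_{xv},\qquad
\vec\jmath_{xyv}=i\psi^\dagger_{yv}\vec\sigma\psi_{xv}+{\rm h.c.}
\]
An omitted pocket index is summed over, and $\perp$ denotes the part orthogonal to $\vec n_x$. The Hamiltonian is
\begin{align}
H={}&tK+\frac u2\sum_x\bigl(\vec L_x-\gamma_\tau\vec s_{x\perp}\bigr)^2\nonumber\\
&+\sum_{\langle xy\rangle}\Bigl[\frac{J-\gamma(\varrho_x+\varrho_y)}2(\vec n_x-\vec n_y)^2
+\gamma'(\vec n_x\times\vec n_y)\cdot\vec\jmath_{xy}\Bigr],
\label{H}
\end{align}
where $K_v=\sum_k(\varepsilon_k-\varepsilon_F)\psi^\dagger_{kv}\psi_{kv}$ and $\varepsilon_k=4-2\cos k_1-2\cos k_2$. The isotropic action of Ref.~\cite{km} corresponds to $J=1/g$, $u=gc^2$, $t=1/2m$ and $\gamma'=\gamma$. We allow any $\gamma>0$ and any real $\gamma'$, $\gamma_\tau$, and use units with $u=1$. The ensemble is grand canonical, and $\varepsilon_F$ is chosen so that the free Fermi sea has $\delta$ holes per site, $0<\delta\le1$. This keeps $\varepsilon_F$ away from the van Hove energy. By Eq.~(\ref{ab}) below, the actual density is $\delta+O(t^{-1/5})$.

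Subtracting the averages in the free sea gives, up to a constant,
\begin{align}
H&=H_\sigma+tK+\sum_x(W_{x1}+W_{x2}+Y_x),\label{split}\\
H_\sigma&=\frac12\sum_x\vec L_x^2+\frac{J_\delta}2\sum_{\langle xy\rangle}(\vec n_x-\vec n_y)^2,
\qquad J_\delta=J-2\gamma\delta .\label{Hs}
\end{align}
We assume $J_\delta\ge0$. Here $W_{xv}=V_{xv}-\gamma_\tau\vec L_x\cdot\vec s_{xv}$, $Y_x=\gamma_\tau^2\,\vec s_{x1\perp}\cdot\vec s_{x2\perp}$, and
\[
V_{xv}=\gamma_\tau^2(P_{xv}-\bar P)+\sum_{y=x+\hat1,\,x+\hat2}
\Bigl[\gamma'(\vec n_x\times\vec n_y)\cdot\vec\jmath_{xyv}
-\frac\gamma2(\varrho_{xv}+\varrho_{yv}-\delta)(\vec n_x-\vec n_y)^2\Bigr].
\]
The operator $P_{xv}=\frac12\vec s_{xv\perp}^{\,2}$ projects on single occupancy, and $\bar P$ is its free average. The terms $W$ and $Y$ are even under $\vec n\to-\vec n$. They are not small in norm, since $\gamma$ has to be large enough to undo the N\'eel order. To switch them on and off locally we introduce complex numbers $z_x$ with $|z_x|\le R$, where $R\ge1$, and set
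\begin{equation}
H(z)=H_\sigma+tK+\sum_x\bigl(z_xW_{x1}+\bar z_xW_{x2}+|z_x|^2Y_x\bigr).
\label{Hz}
\end{equation}
Its Hermitian part is denoted by $\tilde H(z)$.

We first show that the Fermi sea is locally rigid. In the Gibbs state of any $\tilde H=\tilde H(z)$, for $\beta\ge1$, $t\ge1$ and $\Lambda$ large enough depending on $t$,
\begin{equation}
|\langle W_{xv}\rangle|+|\langle Y_x\rangle|\le C_R\,t^{-1/5}\qquad\text{for every }x.
\label{rigid}
\end{equation}
Constants $C$ and $C_R$ may depend on the couplings, but never on $t$, $\beta$, $\Lambda$ or the pattern $z$. Write $\|A\|_\beta=\langle A^\dagger A\rangle^{1/2}$ and ${\cal F}(A)=-\beta^{-1}\ln{\rm Tr}\,e^{-\beta A}$.

To control $\vec L_x$, let $H'$ be $\tilde H$ without the terms that contain rotor $x$. Then
\[
\tilde H\le H'+\tfrac58\vec L_x^2+C_R,\qquad
\tilde H-\tfrac14\vec L_x^2\ge H'+\tfrac18\vec L_x^2-C_R .
\]
The Peierls-Bogoliubov inequality gives $\frac14\langle\vec L_x^2\rangle\le{\cal F}(\tilde H)-{\cal F}(\tilde H-\frac14\vec L_x^2)\le C_R$. Consequently $\|[\tilde H-tK,\psi_y]\|_\beta\le C_R$ for each component $\psi_y$ of the hole field.

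Let $\psi_x(s)$ and $\psi_x^0(s)$ evolve in real time with $\tilde H$ and $tK$, respectively. The free propagator at time $s=\theta/t$ is a product of two one-dimensional kernels. On the infinite line each has $\ell^2$ norm one and second moment $2\theta^2$, hence $\ell^1$ norm at most $C(1+|\theta|)^{1/2}$. Periodization does not increase this norm. Since the full evolution preserves $\|\cdot\|_\beta$, Duhamel's formula yields
\begin{equation}
\|\psi_x(\theta/t)-\psi^0_x(\theta/t)\|_\beta\le C_R|\theta|(1+|\theta|)/t .
\label{duh}
\end{equation}
We now apply an energy filter \cite{hast}. Let $\chi$ be a smooth step that rises from 0 to 1 on $[1,2]$. For $0<\eta\le1$ put
\[
\phi(E)=\chi(E/\eta)-\chi(E-7)=\int d\theta\,\hat\phi(\theta)e^{-i\theta E},
\]
so that $\int d\theta\,|\hat\phi|\,|\theta|(1+|\theta|)\le C\eta^{-2}$. The operator $A=\int d\theta\,\hat\phi(\theta)\psi_x(\theta/t)$ has matrix elements $\phi((E_j-E_i)/t)\langle i|\psi_x|j\rangle$ between eigenstates of $\tilde H$. It lowers the energy by at least $\eta t$, and therefore $\|A\|_\beta^2\le e^{-\beta\eta t}$.

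Split $\psi_x=a_x+b_x^\dagger$, where $a_x$ contains the modes above $\varepsilon_F$. The free counterpart of $A$ differs from $a_x$ only in the shell $0<\varepsilon_k-\varepsilon_F<2\eta$. On a large torus this difference has norm at most $C\eta^{1/2}$. The same argument applies to $\psi_x^\dagger$ and $b_x$. With $\eta=t^{-2/5}$ we obtain
\begin{equation}
\|a_x\|_\beta,\ \|b_x\|_\beta\le C\eta^{1/2}+\frac{C_R}{t\eta^2}+e^{-\beta\eta t/2}\le C_R\,t^{-1/5}.
\label{ab}
\end{equation}
Each of $W_{xv}$ and $Y_x$ is a finite sum of products of a rotor operator and a hole polynomial. The rotor operator is either bounded or a component of $\vec L_x$. The free average of the polynomial vanishes as $\Lambda$ grows. After normal ordering, every other term has $a$ or $b$ on the right, or $a^\dagger$ or $b^\dagger$ on the left. The Schwarz inequality and Eq.~(\ref{ab}) then give Eq.~(\ref{rigid}).

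Next we integrate out the holes. Let $\mu$ be the path measure of $H_\sigma$, of total mass ${\rm Tr}\,e^{-\beta H_\sigma}$. It consists of Brownian loops $\vec n_x(\tau)$ on the sphere, weighted by the stiffness term. For $z_x(\tau)$ piecewise constant in $\tau$, define the evolution of one pocket by the It\^o equation
\begin{equation}
dU_z=-U_z\Bigl[tK_1\,d\tau+\sum_xz_x(\tau)\bigl(V_{x1}\,d\tau+i\gamma_\tau\vec s_{x1}\cdot d\vec\Omega_x\bigr)\Bigr],
\qquad d\vec\Omega_x=\vec n_x\times d\vec n_x ,
\label{ito}
\end{equation}
with $U_z(0)=1$. Put $d_z={\rm Tr}\,U_z(\beta)$ and $D_z=d_z^2$. Then $D_z$ is an entire function of $z$ with values in $L^1(\mu)$ \cite{note}.

The It\^o rules are $d\Omega^\alpha d\Omega^{\alpha'}=(\delta_{\alpha\alpha'}-n^\alpha n^{\alpha'})d\tau$ and $d\vec\Omega\,df=i\vec Lf\,d\tau$ for a function $f(\vec n)$. They show that $U_z\otimes U_{\bar z}$ is the Feynman-Kac weight of $H(z)$: the first rule produces $Y_x$ and the second produces $\vec L_x\cdot\vec s_{xv}$. In particular, the physical weight of a path is $D_1d\mu/Z$ with $Z={\rm Tr}\,e^{-\beta H}$.

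Time reversal of the holes leaves $K_1$, $V_{x1}$ and $i\vec s_{x1}$ invariant, so $d_{\bar z}=\overline{d_z}$. For real $z$ this is the familiar absence of a sign problem \cite{wz}. For complex $z$ it turns an absolute value into a trace,
\begin{equation}
\int d\mu\,|D_z|=\int d\mu\,d_zd_{\bar z}={\rm Tr}\prod_je^{-\tau_jH(z^j)},
\label{abs}
\end{equation}
where $z=z^j$ on consecutive intervals of lengths $\tau_j$.

We apply H\"older's inequality to this trace with Schatten exponents $\beta/\tau_j$. In the Trotter formula for $e^{-\tau_jH(z^j)}$ the anti-Hermitian part contributes only unitary factors. A second use of H\"older's inequality therefore gives $\|e^{-\tau_jH(z^j)}\|_{\beta/\tau_j}\le e^{-\tau_j{\cal F}(\tilde H(z^j))}$. Moreover ${\cal F}(H)\le{\cal F}(\tilde H)+\langle H-\tilde H\rangle_{\tilde H}$, and the last term is controlled by Eq.~(\ref{rigid}). Hence
\begin{equation}
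\int d\mu\,|D_z|\le Z\,e^{\zeta{\cal V}(z)},\qquad \zeta=C_R\,t^{-1/5},
\label{key}
\end{equation}
where ${\cal V}(z)$ is the space-time volume on which $z\ne1$. The exponent contains only the modified volume, although the coupling acts everywhere.

The magnetic input concerns the undoped measure $\mu$ alone. We use a continuous-time form of the Wolff clusters \cite{wolff,ags}, for all three components at once. Given the paths, place bridges of type $\alpha=1,2,3$ on each bond as independent Poisson processes of rate $2J_\delta(n_x^\alpha n_y^\alpha)_+$. The zeros of $n_x^\alpha$ cut the time axis of site $x$ into intervals. An $\alpha$-cluster is a maximal set of such intervals joined by $\alpha$-bridges. Relative to free loops, the joint weight of paths and bridges is proportional to
\[
\exp\Bigl(-J_\delta\sum_{\alpha,\langle xy\rangle}\int d\tau\,|n_x^\alpha n_y^\alpha|\Bigr)
\prod_{\rm bridges}2J_\delta(n_x^\alpha n_y^\alpha)_+ .
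\]
For free loops with given moduli $|n_x^\alpha(\tau)|$, the signs on the intervals are independent and unbiased by the reflection principle. Thus, given the moduli and the bridges, the signs of all clusters are independent and unbiased.

Divide each direction of the space-time torus into intervals of length between $\ell$ and $2\ell$. We assume that $\beta$ and the side of $\Lambda$ exceed $20\ell$. Distances between the resulting blocks are measured in the maximum norm of the block lattice. For a set $\cal C$ of blocks, ${\cal C}^{(k)}$ consists of the blocks within distance $k$ of it. A block $B$ is \emph{crossed} if some cluster meets both $B$ and the complement of $B^{(1)}$. This event is determined inside $B^{(2)}$.

Let $p(\ell)$ be the supremum of its conditional probability under $\mu$, over all such blocks and all configurations outside $B^{(3)}$. We call a stiffness \emph{massive} if $p(\ell)\to0$, and define $J_c$ as the largest number such that all of $[0,J_c)$ is massive. Two facts relate this to the usual notion.

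First, $J_c>0$. Cut the time axes into cells of length between $\tau_0$ and $2\tau_0$, and fix $\alpha$. Call a cell open if $n^\alpha$ has no zero in it or if an $\alpha$-bridge ends in it. Given the paths outside the cell, the reflection principle bounds the probability of having no zero by $Ce^{-\tau_0+16J_\delta\tau_0}$. The bridges are dominated by Poisson processes of rate $2J_\delta$. Taking $\tau_0$ large and then $J_\delta$ small, any $k$ given cells are all open with probability at most $12^{-k}$. A crossing needs a self-avoiding chain of at least $\ell/2\tau_0-2$ open cells, and each cell has six neighbors. Hence $p(\ell)\le C\ell^32^{-\ell/2\tau_0}$.

Second, a stiffness is massive whenever the undoped model is weakly mixing \cite{mo}. This standard characterization of the disordered phase says that changing the boundary condition of a box $Q$ changes the law of the paths at depth $r$ or more by at most $C|Q|e^{-\kappa r}$ in total variation. It allows us to replace the conditional probability in $p(\ell)$ by the probability on the torus, with an error $C\ell^3e^{-\kappa\ell}$.

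On the torus, two points $X,X'$ lie in one $\alpha$-cluster with probability $\langle{\rm sgn}\,n^\alpha(X)\,{\rm sgn}\,n^\alpha(X')\rangle$. This decays exponentially, as one sees by comparing opposite boundary conditions on a box around $X$. Take a time grid of fixed spacing $h\le1$ with $8J_\delta h\le\frac12$. A crossing path contains two pieces of diameter at least $\ell/4$ that are at least $\ell/4$ apart. If both meet the grid, two distant grid points in $B^{(2)}$ are connected, and there are $O(\ell^6)$ such pairs. Otherwise a self-avoiding path of $\ell/4$ bonds has a bridge on every bond within a single grid interval. This has probability $O(\ell^3)(8J_\delta h)^{\ell/4}$. Both contributions vanish as $\ell\to\infty$.

We can now estimate the correlations of the doped model. Let $O(X)$ and $O'(X')$ be functions of the four unit vectors of a plaquette, at the space-time points $X$ and $X'$. Suppose that $|O|,|O'|\le1$ and that $O$ is odd under $\vec n\to-\vec n$. Let $J_\delta<J_c$, and fix $p_0$, $\ell$ and $R$ by
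\begin{equation}
4e^2\,9^3\,p_0^{1/13^3}=1,\qquad p(\ell)<p_0,\qquad R=1+1/p_0 .
\label{choice}
\end{equation}
We take $z$ constant on each block and use inclusion-exclusion,
\begin{equation}
D_1=\sum_\Gamma D^\Gamma,\qquad
D^\Gamma=\sum_{\Gamma'\subset\Gamma}(-1)^{|\Gamma\setminus\Gamma'|}D_{z=1_{\Gamma'}} .
\label{ie}
\end{equation}
Here $\Gamma$ runs over all sets of blocks, and its members are called active. By Eq.~(\ref{ito}), $D^\Gamma$ depends on the paths only through $d\vec\Omega_x$, $\vec n_x\cdot\vec n_y$ and $\vec n_x\times\vec n_y$, with $(x,\tau)$ in an active block and $y$ a neighbor of $x$.

A block is \emph{bad} if it is active or crossed. Let $B_0$ be the block of $X$. Let $\cal C$ be the smallest set that contains $B_0$ and all bad blocks in ${\cal C}^{(4)}$.

Every cluster that meets ${\cal C}^{(1)}$ stays inside ${\cal C}^{(2)}$. Otherwise it would pass through a block at distance exactly one from $\cal C$ and make that block crossed, so that the block would belong to $\cal C$. Now reverse the signs of all clusters, of all three types, that meet ${\cal C}^{(1)}$. This preserves the measure and the set $\cal C$. It sends $\vec n\to-\vec n$ throughout ${\cal C}^{(1)}$ and changes nothing outside ${\cal C}^{(2)}$. Every active block is either in $\cal C$ or at distance at least five from it, so $D^\Gamma$ is unchanged, while $O$ changes sign. The contribution of $\cal C$ to $\langle OO'\rangle$ therefore vanishes unless the block of $X'$ lies in ${\cal C}^{(3)}$. This requires
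\begin{equation}
|{\cal C}|\ge|X-X'|/8\ell ,
\label{size}
\end{equation}
where $|X-X'|$ is the maximum-norm distance on the space-time torus.

For each remaining $\cal C$ we resum the expansion outside ${\cal C}^{(4)}$, as in constructive field theory \cite{gjs}. From now on $\Gamma$ denotes the active blocks inside $\cal C$. Writing the differences in Eq.~(\ref{ie}) as Cauchy integrals (compare Ref.~\cite{yar}), the resummed weight is
\begin{equation}
D^{\Gamma,{\cal C}}=\Bigl[\prod_{B\in\Gamma}\oint_{|z_B|=R}\frac{dz_B}{2\pi i\,z_B(z_B-1)}\Bigr]D_z ,
\end{equation}
with $z=0$ on ${\cal C}^{(4)}\setminus\Gamma$ and $z=1$ outside ${\cal C}^{(4)}$. The volume of ${\cal C}^{(4)}$ is at most $(18\ell)^3|{\cal C}|$. Since $\ell$ and $R$ are already fixed, we can take $t$ so large that $e^{\zeta(18\ell)^3}\le2$. Equation (\ref{key}) then gives
\begin{equation}
\int d\mu\,|D^{\Gamma,{\cal C}}|\le Z\,p_0^{|\Gamma|}\,2^{|{\cal C}|}.
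\label{act}
\end{equation}

It remains to use the fact that the inactive blocks of ${\cal C}\setminus\{B_0\}$ are crossed. At least $|{\cal C}|-1-9^3|\Gamma|$ of them lie at distance five or more from $\Gamma$. Among these we select a fraction of at least $13^{-3}$ with mutual distances at least seven. For a selected block $B$, neither $|D^{\Gamma,{\cal C}}|$ nor the crossing of any other selected block depends on the configuration in $B^{(3)}$. We drop all other conditions and integrate over these regions in turn, gaining a factor $p_0$ from each. The contribution of $\cal C$ to $|\langle OO'\rangle|$ is thus at most
\[
\sum_{\Gamma\subset{\cal C}}2^{|{\cal C}|}\,p_0^{|\Gamma|+(|{\cal C}|-1-9^3|\Gamma|)/13^3}
\le4^{|{\cal C}|}\,p_0^{(|{\cal C}|-1)/13^3}.
\]
The set $\cal C$ contains $B_0$ and is connected in a graph of degree less than $9^3$. There are at most $(9^3e)^k$ such sets of size $k$. By Eq.~(\ref{choice}) their total contribution is at most $4e^29^3e^{-k}$. Summing over the sizes allowed by Eq.~(\ref{size}), we arrive at
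\begin{equation}
|\langle O(X)O'(X')\rangle|\le10^5\,e^{-M|X-X'|},\qquad M=1/8\ell .
\label{main}
\end{equation}

At fixed $\ell$ the function $p(\ell)$ is continuous in $J_\delta$, so finitely many values of $\ell$ suffice on a compact doping interval. For $\beta\to\infty$ the autocorrelation of $O$ is the Laplace transform of a positive spectral measure, and Eq.~(\ref{main}) forces that measure to vanish below $M$. We have proved the following.

\emph{For every compact interval of dopings in $(0,1]$ on which $0\le J_\delta<J_c$, there are $M>0$, $t_0$ and $\beta_0$ such that Eq.~(\ref{main}) holds for all $t\ge t_0$, all $\beta\ge\beta_0$ and all sufficiently large tori. At zero temperature there is no N\'eel order, and the dynamical structure factor of $\vec n$ vanishes for $\omega<M$ at every wave vector. The bound $M$ is independent of $t$, $\gamma'$ and $\gamma_\tau$.}

To compare with Ref.~\cite{km}, let $g_c$ be the coupling at which the undoped model with velocity $c$ reaches $J_c$, so that $J_c/u=(g_cc)^{-2}$. With $\rho=1/g-1/g_c$, the condition $J_\delta<J_c$ reads
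\begin{equation}
\delta>\delta_c=\frac{J-J_c}{2\gamma}=\frac{\rho}{2\gamma}\Bigl(1+\frac g{g_c}\Bigr).
\label{dc}
\end{equation}
The saddle point of Ref.~\cite{km} gives $\rho/[2\gamma(1+2\gamma m)]$, which tends to $\rho/2\gamma$ for light holes. In Eq.~(\ref{dc}), $g_c$ belongs to the $O(3)$ model itself and not to its large-$N$ version. There is also an extra factor, which is close to two near criticality. It appears because doping lowers the stiffness at fixed moment of inertia and so lowers the velocity, which is held fixed in the gap equation of Ref.~\cite{km}.

Equation (\ref{main}) also settles the behavior of the gauge field. Write $\vec n=w^\dagger\vec\sigma w$ with a unit spinor $w$. The flux of $A_\mu=-iw^\dagger\partial_\mu w$ through a triangle is
\[
\Phi_{xyy'}=\arg\bigl[(w_x^\dagger w_y)(w_y^\dagger w_{y'})(w_{y'}^\dagger w_x)\bigr],
\]
which is half the oriented solid angle spanned by the three unit vectors. It is bounded, and it is odd under $\vec n\to-\vec n$. Hence \emph{the flux correlations decay exponentially and have no spectral weight below $M$.} A Landau-damped propagator proportional to $(q^2+{\rm const}\,|\omega|/q)^{-1}$, as found in Ref.~\cite{km}, would give the flux weight at arbitrarily low frequency. It therefore does not describe this phase of the lattice model. The two treatments differ in that the lattice model admits hedgehog events, which an expansion in small gauge fluctuations omits. The outcome agrees with the picture proposed in Ref.~\cite{sach}.

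We finally turn to smaller doping. Let $\Delta$ be the lowest energy at which $\vec n$ has spectral weight at zero temperature. Let $S_q=\langle|\vec n_q|^2\rangle$, normalized so that $\sum_qS_q=|\Lambda|$. Only the term $\frac12\vec L^2$ contributes to the double commutator of $H$ with $\vec n$, so
\begin{equation}
\Delta\,S_q\le\frac12\sum_\alpha\langle[n^\alpha_{-q},[H,n_q^\alpha]]\rangle=1 .
\label{fsum}
\end{equation}
Let $E_\sigma$ be the ground-state energy of $H_\sigma$. Use the product of its ground state and the free sea as a trial state in Eq.~(\ref{split}). Since the free sea minimizes $K$, Eq.~(\ref{rigid}) shows that in the true ground state, on large tori,
\begin{equation}
\langle H_\sigma\rangle-E_\sigma\le\zeta|\Lambda|,\qquad\zeta=Ct^{-1/5}.
\label{excess}
\end{equation}
Call a stiffness \emph{ordered} if $\max_qS_q$ diverges along every sequence of rotor states on growing tori whose excess energy per site tends to zero. Let $J_c'$ be the smallest number above which all stiffnesses are ordered. Equations (\ref{fsum}) and (\ref{excess}) give
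\begin{equation}
\lim_{t\to\infty}\ \limsup_{|\Lambda|\to\infty}\Delta=0\qquad\text{for }J_\delta>J_c' .
\label{close}
\end{equation}

To bound $J_c'$ and obtain a rate, we extend the infrared bound from the ground state to all states. The extension is needed because reflection positivity is not available for the doped model. Related bounds for low-energy spin states, together with measurement arguments, are used at half filling in Ref.~\cite{ms}. Gaussian domination for rotors \cite{fss,pk} states that replacing $\vec n_x$ by $\vec n_x-\vec h_x$ in the stiffness term cannot lower $E_\sigma$, for any real field $\vec h$. Equivalently,
\begin{equation}
H_\sigma-E_\sigma\ge J_\delta\sum_q\varepsilon_q\Bigl({\rm Re}\,\vec h_q^{\,*}\cdot\vec n_q-\tfrac12|\vec h_q|^2\Bigr).
\label{gd}
\end{equation}
Put $\bar S_q=(3/2J_\delta\varepsilon_q)^{1/2}$. Given any rotor state, let $\cal Q$ be the set of $q\ne0$ with $S_q>\bar S_q$. For $q\in{\cal Q}$ measure $\vec y_q=\vec n_q+\vec\xi_q$, where $\vec\xi$ is a real, isotropic, translation-invariant Gaussian noise with $\langle|\vec\xi_q|^2\rangle=\sigma_q$. The Kraus operator $G_y(\vec n)$ is the square root of the probability density of the outcome $y$. Each sphere has two tangent directions, so
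\[
\int dy\,G_yH_\sigma G_y=H_\sigma+\frac12\int dy\sum_x|\nabla_xG_y|^2
=H_\sigma+\sum_{q\in{\cal Q}}\frac3{4\sigma_q}.
\]
After the outcome $y$, apply Eq.~(\ref{gd}) with $\vec h_q=\vec y_qS_q/(S_q+\sigma_q)$ on $\cal Q$ and $\vec h_q=0$ elsewhere. Averaging over outcomes gives
\[
\langle H_\sigma\rangle-E_\sigma\ge\frac{J_\delta}2\sum_{q\in{\cal Q}}\varepsilon_q
\Bigl(\frac{S_q^2}{S_q+\sigma_q}-\frac{\bar S_q^2}{\sigma_q}\Bigr).
\]
With $\sigma_q=S_q\bar S_q/(S_q-\bar S_q)$ this becomes
\begin{equation}
\langle H_\sigma\rangle-E_\sigma\ge\frac{J_\delta}2\sum_{q\ne0}\varepsilon_q\,\frac{(S_q-\bar S_q)_+^2}{S_q}.
\label{irb}
\end{equation}
In the ground state of $H_\sigma$ it reduces to the usual bound $S_q\le\bar S_q$.

The Brillouin-zone average of $\bar S_q$ is $(J_N/J_\delta)^{1/2}$, where
\[
J_N=\frac32\Bigl[\int\frac{d^2q}{(2\pi)^2}\,\varepsilon_q^{-1/2}\Bigr]^2\simeq0.62 .
\]
Suppose that $\nu=1-(J_N/J_\delta)^{1/2}>0$, and consider any state with excess energy at most $\zeta|\Lambda|$. By Eq.~(\ref{irb}) and the Schwarz inequality,
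\[
\frac1{|\Lambda|}\sum_{\varepsilon_q>k^2}(S_q-\bar S_q)_+\le\Bigl(\frac{2\zeta}{J_\delta k^2}\Bigr)^{1/2}=\frac\nu4
\qquad\text{for }k^2=\frac{32\,\zeta}{J_\delta\nu^2}.
\]
On large tori the modes with $\varepsilon_q\le k^2$ therefore carry at least a fraction $\nu/2$ of the total weight. They number at most $Ck^2|\Lambda|$, so $\max_qS_q\ge\nu/(2Ck^2)$. This proves $J_c'\le J_N$. Together with Eqs.~(\ref{fsum}) and (\ref{excess}), it shows that \emph{for $J_\delta>J_N$ the doped ground state has a N\'eel peak of weight at least $\nu/2$ and width $O(m^{1/10})$, and $\Delta=O(m^{1/5})$.}

Equation (\ref{main}) without holes shows that a massive stiffness is not ordered. Altogether $0<J_c\le J_c'\le J_N$. For $J>J_N$ and $\gamma\ge J/2$, for example, the undoped model has long-range N\'eel order, while the doped model with light holes has a spin gap on a whole interval of dopings. A doping-driven transition then exists with no further assumption. If the undoped model has a single transition, in the sense that $J_c=J_c'$, then Eq.~(\ref{dc}) is the exact threshold of the spin gap as $m\to0$. This equality is generally expected, but we have not proved it.

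Several other questions remain open. We have not shown strict long-range order at nonzero doping and fixed $m$. The value of $t_0$ given by the proof is far beyond that of the cuprates, and corrections of relative order $\gamma m$ to Eq.~(\ref{dc}) are not determined. Like the action of Ref.~\cite{km}, the model contains no Berry phases for hedgehogs. Finally, the proof applies whether or not the holes pair, and so does not decide that question.

To summarize, the doping-induced quantum disordered phase exists in the $O(3)$ theory with a Fermi sea of light holes, independently of any large-$N$ approximation. It extends over the whole range in which the averaged stiffness is massive. The symmetry $\vec n\to-\vec n$ protects the spin gap against the gapless holes, and for the same reason the gauge flux is gapped.

\begin{thebibliography}{99}
\bibitem{chn} S. Chakravarty, B. I. Halperin, and D. R. Nelson, Phys. Rev. B {\bf 39}, 2344 (1989).
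\bibitem{km} C. K\"ubert and A. Muramatsu, \emph{Quantum disordered phase in a doped antiferromagnet}, arXiv preprint (July 1994).
\bibitem{ss} B. I. Shraiman and E. D. Siggia, Phys. Rev. Lett. {\bf 61}, 467 (1988).
\bibitem{sach} S. Sachdev, Phys. Rev. B {\bf 49}, 6770 (1994), arXiv:cond-mat/9311037.
\bibitem{kaul} R. K. Kaul, A. Kolezhuk, M. Levin, S. Sachdev, and T. Senthil, arXiv:cond-mat/0702119; R. K. Kaul, M. A. Metlitski, S. Sachdev, and C. Xu, arXiv:0804.1794.
\bibitem{metz} P. M. Bonetti and W. Metzner, arXiv:2207.00829; D. Vilardi, P. M. Bonetti, and W. Metzner, arXiv:2504.12191.
\bibitem{chad} N. Chadha, T. Wang, P. A. Nosov, M. G. Scheer, and E. Khalaf, arXiv:2611.03241.
\bibitem{ms} A. Mishra and A. Senthilkumar, arXiv:2612.23527.
\bibitem{yin} C. Yin and A. Lucas, arXiv:2603.13212.
\bibitem{yar} D. A. Yarotsky, Commun. Math. Phys. {\bf 261}, 799 (2006).
\bibitem{drs} W. De Roeck and M. Salmhofer, arXiv:1712.00977.
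\bibitem{hast} M. B. Hastings, Phys. Rev. B {\bf 69}, 104431 (2004).
\bibitem{note} On each half of $[0,\beta]$ the loop measure has a bounded density with respect to Wiener measure. Equation (\ref{ito}) is a linear matrix equation with bounded coefficients. Its Picard series on each half therefore converges in every $L^p$ with $p<\infty$, locally uniformly in $z$. No uniformity in $\Lambda$ or $\beta$ is needed at this point.
\bibitem{wz} C. Wu and S.-C. Zhang, Phys. Rev. B {\bf 71}, 155115 (2005).
\bibitem{wolff} U. Wolff, Phys. Rev. Lett. {\bf 62}, 361 (1989).
\bibitem{ags} For sign clusters of spherical Brownian motion see J. Aru, C. Garban, and A. Sep\'ulveda, arXiv:2212.06767.
\bibitem{mo} F. Martinelli and E. Olivieri, Commun. Math. Phys. {\bf 161}, 447 (1994).
\bibitem{gjs} J. Glimm, A. Jaffe, and T. Spencer, Ann. Math. {\bf 100}, 585 (1974).
\bibitem{fss} J. Fr\"ohlich, B. Simon, and T. Spencer, Commun. Math. Phys. {\bf 50}, 79 (1976).
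\bibitem{pk} L. A. Pastur and B. A. Khoruzhenko, Theor. Math. Phys. {\bf 73}, 1094 (1987).
\end{thebibliography}
\end{document}
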